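\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\h}{\hbar}
\newcommand{\R}{\mathbb R}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathbf d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\sflow}{sf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

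\title[Eigenphases near resonant energies]{The eigenphases of the scattering matrix near resonant energies: sharp semiclassical estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the scattering matrix $S(E)$ of a semiclassical Schr\"odinger operator with a potential well enclosed by a barrier of Agmon width $D$. Nakamura and Pushnitski computed the spectral flow of $S(E)$ across an isolated resonant energy, for smooth potentials with a non-trapping exterior. We prove two-sided bounds for every eigenphase, with no excluded energies, for continuous short-range potentials and arbitrary classical dynamics. Under a $C^1$ condition, the spectral flow is determined on the energy scale $e^{-\alpha/\h}$ and the angular scale $e^{-\beta/\h}$ whenever $\alpha+\beta<2D$. We show that this fails in general if $\alpha+\beta>2D$. We also count the crossings exactly. For a non-trapping exterior we prove a multi-level Breit--Wigner formula for $S(E)$, with an exponentially small error which is uniform inside the resonances.
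\end{abstract}

\maketitle

\section{Introduction}

\subsection{The set-up}
Let $d\ge2$ and
\begin{equation}\label{a1}
H=H_0+V,\qquad H_0=-\h^2\Delta\ \text{ in }L^2(\R^d),\qquad |V(x)|\le C\jap{x}^{-\rho},
\end{equation}
where $\rho>1$ and $\jap x=(1+|x|^2)^{1/2}$. We work in the limit $\h\to+0$, near an energy $E_0>0$ at which the set $\{V\le E_0\}$ splits into a compact well and an exterior region. Let $D$ be the Agmon distance between these two parts.

Two simpler operators are attached to $H$. Raising the potential outside the well produces an operator $H^\inn$, whose eigenvalues near $E_0$ are called \emph{resonant energies}. Filling in the well produces an operator $H^\ext$, which describes the background scattering. Under analyticity assumptions the resonant energies approximate the shape resonances of $H$, whose widths have the natural scale $e^{-2D/\h}$ \cite{CDKS,HS}. Our aim is to describe the eigenvalues of the scattering matrix $S(E)$ of the pair $H,H_0$ in terms of $H^\inn$ and $H^\ext$.

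\subsection{The Breit--Wigner effect}
Breit--Wigner asymptotics near a shape resonance were obtained, under analyticity assumptions, by Nakamura \cite{Na1} and by G\'erard, Martinez and Robert \cite{GMR}. For smooth potentials with $\rho>d$, Nakamura \cite{Na2} showed that the spectral shift function is exponentially close to a smooth term plus a step function, away from the resonant energies. Bony, Michel and Ramond \cite{BMR} extended the Breit--Wigner formula for its derivative to non-analytic potentials. They also proved that the scattering amplitude extends meromorphically modulo $O(\h^\infty)$.

The closest work to ours is that of Nakamura and Pushnitski \cite{NP}, which deals with the spectrum of $S(E)$ for all $\rho>1$. They assume that $V$ is a smooth symbol and that the exterior is non-trapping. Their main result \cite[Theorem~2.4]{NP} provides some $\alpha,\beta>0$ with the following property. Let $E_\res$ be an isolated resonant energy of multiplicity $m$, and let $e^{i\theta}$ be further than $e^{-\beta/\h}$ from the spectrum of the background scattering matrix. Then the spectral flow of $S(E)$ through $e^{i\theta}$ over the interval $|E-E_\res|\le e^{-\alpha/\h}$ equals $m$. The proof requires $\beta<\alpha<D/2$. The authors ask for more information about the eigenvalues.

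This theorem raises four questions.
\begin{enumerate}[(i)]
\item Are smoothness, non-trapping and isolation needed?
\item What is the true range of $\alpha$ and $\beta$?
\item The spectral flow is a signed count. How many crossings are there?
\item How do the eigenvalues move inside a resonance, or a cluster of resonances?
\end{enumerate}
We show that none of the three hypotheses is needed, that the range is $\alpha+\beta<2D$ up to its boundary, and that there are exactly $m$ crossings, all anti-clockwise. For a non-trapping exterior we answer (iv) by an explicit formula, whose error can be made $O(e^{-(2D-\varepsilon)/\h})$.

\section{Main results}

\subsection{Assumptions}
Decreasing $\rho$ if necessary, we take $1<\rho\le2$ and put $w(x)=\jap x^{-\rho}$.

\begin{ass}
$V$ is real and continuous, and $|V|\le Cw$. The set $\{V\le E_0\}$ is the union of two disjoint closed sets $\cG^\inn$ and $\cG^\ext$, where $\cG^\inn$ is compact and non-empty.
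\end{ass}

The set $\cG^\ext$ need not be connected, so it may contain further wells.

\subsection{The operators $H^\inn$ and $H^\ext$}
As in \cite{NP}, take bounded open sets with $\cG^\inn\subset\Omega_1\Subset\Omega_2$ and $\overline\Omega_2\cap\cG^\ext=\varnothing$. Take bounded continuous real functions $V^\ext$, $V^\inn$ such that
\begin{align*}
&V^\ext\ge V,\qquad V^\ext=V\text{ outside }\Omega_1,\qquad V^\ext>E_0\text{ in }\Omega_1,\\
&V^\inn=V\text{ in }\Omega_2,\qquad \inf\nolimits_{\R^d\setminus\Omega_2}V^\inn>E_0 .
\end{align*}
Put $H^\ext=H_0+V^\ext$ and $H^\inn=H_0+V^\inn$. We write $N(J;X)$ for the number of eigenvalues of $X$ in $J$, and $N(E)=N((-\infty,E);H^\inn)$. Eigenvalues are always counted with multiplicity.

Let $\dd$ be the distance defined by the Agmon metric $(V-E_0)_+dx^2$, and set
\[
D=\dd(\cG^\inn,\cG^\ext),\qquad D^\inn=\dd(\cG^\inn,\R^d\setminus\Omega_2),\qquad D^\ext=\dd(\Omega_1,\cG^\ext).
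\]
We call a pair $(\alpha,\beta)$ \emph{admissible} if
\begin{equation}\label{b1}
0<\alpha<2D^\inn,\qquad 0<\beta<2D^\ext,\qquad \alpha+\beta<2D .
\end{equation}
The first two conditions only reflect the choice of $\Omega_1$ and $\Omega_2$, since $D^\inn$ and $D^\ext$ can be made arbitrarily close to $D$. Throughout,
\[
a=e^{-\alpha/\h},\qquad b=e^{-\beta/\h}.
\]
Some statements use one or both of the following conditions.

\begin{ass}
$V$ and $V^\ext$ belong to $C^1(\R^d)$, and $|x\cdot\nabla V|\le Cw$.
\end{ass}

\begin{ass}
$V^\ext$ is smooth and $|\partial^\gamma V^\ext|\le C_\gamma\jap x^{-\rho-|\gamma|}$ for all $\gamma$. There is $p$ such that for every $s>1/2$, uniformly for $E$ near $E_0$,
\[
\norm{\jap x^{-s}(H^\ext-E-i0)^{-1}\jap x^{-s}}=O(\h^{-p}).
\]
\end{ass}

The resolvent bound holds with $p=1$ if $E_0$ is non-trapping for $V^\ext$ \cite{RT}. So the hypotheses of \cite{NP} imply all three assumptions. We put
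\[
\kappa=1\ \text{ if Assumption B holds},\qquad \kappa=1-1/\rho\ \text{ otherwise}.
\]

\subsection{The eigenphases}
Fix $s\in(1/2,\rho/2)$. Let $\cV$ be the Banach space of real continuous functions $Q$ with $\sup\jap x^{2s}|Q|<\infty$. The scattering matrix $S(E;Q)$ of the pair $H_0+Q$, $H_0$ is unitary in $L^2(\mathbb S^{d-1})$ and differs from $I$ by a compact operator. It is norm continuous in $(E,Q)\in(0,\infty)\times\cV$.

The spectral flow $\sflow(e^{i\theta};\cdot)$ of a path of such operators is the net number of eigenvalues that pass $e^{i\theta}$ anti-clockwise, where $0<\theta<2\pi$. We use the definition of \cite[Section~3.3]{NP}, in which an eigenvalue equal to $e^{i\theta}$ counts as lying on the anti-clockwise side. Put
\[
\mu(\theta,E;Q)=\sflow(e^{i\theta};\{S(E;tQ)\}_{t\in[0,1]}).
\]
By homotopy invariance, the spectral flow along any path in $(0,\infty)\times\cV$ equals the increment of $\mu$. This is the counting function of \cite{Pu,NP}; it is non-increasing and left continuous in $\theta$. Following \cite[Section~3]{Pu}, we define the \emph{eigenphases}
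\[
\theta_n(E;Q)=\sup\bigl(\{0\}\cup\{\theta\in(0,2\pi)\mid\mu(\theta,E;Q)\ge n\}\bigr),\qquad n\in\mathbb Z.
\]
They are continuous in $(E,Q)$ and non-increasing in $n$, and $\theta_n\ge\theta$ if and only if $\mu(\theta)\ge n$. The numbers $e^{i\theta_n}$ with $0<\theta_n<2\pi$ list all the eigenvalues of $S(E;Q)$ other than $1$.

We write $S(E)$, $\theta_n(E)$ when $Q=V$, and $S^\ext(E)$, $\theta_n^\ext(E)$ when $Q=V^\ext$.

\subsection{Main results}
The first theorem excludes no energies and no angles. It says that each eigenphase moves up the list of background eigenphases by one place for each resonant energy passed.

\begin{thm}\label{thm1}
Let Assumption~A hold and let $(\alpha,\beta)$ be admissible. There exist $\delta,C>0$ such that for all small $\h$, all $E$ with $|E-E_0|<\delta$ and all $n\in\mathbb Z$,
\begin{equation}\label{b2}
\theta^\ext_{n-N(E-a)}(E-b)-C\h^{-1}b^\kappa\le\theta_n(E)\le\theta^\ext_{n-N(E+a)}(E+b)+C\h^{-1}b^\kappa .
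\end{equation}
\end{thm}

To state the consequences for the spectral flow, let
\[
\Sigma=\{(E,\theta)\in(0,\infty)\times[0,2\pi]\mid e^{i\theta}\in\sigma(S^\ext(E))\}.
\]
This set contains the lines $\theta=0$ and $\theta=2\pi$. Distances in the $(E,\theta)$-plane are taken in the maximum norm.

\begin{thm}\label{thm2}
Let Assumption~A hold and let $(\alpha,\beta)$ be admissible. There exists $\delta>0$ such that the following is true for all small $\h$. Let $E_-<E_+$ be points of $(E_0-\delta,E_0+\delta)$ at distance at least $a$ from $\sigma(H^\inn)$. Let $m$ be the number of resonant energies between them, and let $0<\theta<2\pi$.
\begin{enumerate}[\rm(i)]
\item If both points $(E_\pm,\theta)$ are further than $b^\kappa$ from $\Sigma$, then
\begin{equation}\label{b3}
\sflow(e^{i\theta};\{S(E)\}_{E\in[E_-,E_+]})=\sflow(e^{i\theta};\{S^\ext(E)\}_{E\in[E_-,E_+]})+m .
\end{equation}
\item Suppose in addition that Assumption~B holds and $\beta<D$. If the segment $[E_-,E_+]\times\{\theta\}$ is further than $b$ from $\Sigma$, then
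\begin{equation}\label{b4}
\sum_{E\in[E_-,E_+]}\dim\Ker(S(E)-e^{i\theta}I)=m .
\end{equation}
Every crossing of $e^{i\theta}$ is transversal and anti-clockwise. The $j$-th crossing takes place within distance $a$ of the $j$-th of the $m$ resonant energies.
\end{enumerate}
\end{thm}

In the setting of \cite{NP} this takes the following form.

\begin{cor}\label{cor}
Let Assumptions~A, B and C hold, and let $(\alpha,\beta)$ be admissible with $\beta<\alpha$. There exists $\delta>0$ such that the following is true for all small $\h$. Let $E_\res$ be a resonant energy of multiplicity $m$ with $|E_\res-E_0|<\delta$, and with no other resonant energy within distance $2a$. Let $\dist(e^{i\theta},\sigma(S^\ext(E_\res)))>b$. Then, as $E$ grows from $E_\res-a$ to $E_\res+a$, the eigenvalues of $S(E)$ meet $e^{i\theta}$ exactly $m$ times, and each time they cross it anti-clockwise.
\end{cor}

The distance $2a$ keeps the endpoints away from $\sigma(H^\inn)$. A separation of this order is also used in the proof in \cite{NP}.

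The condition on $\Sigma$ excludes very little, even if the exterior is trapping.

\begin{prop}\label{prp.area}
Let Assumption~A hold and let $0<\theta_*<\pi$. There is $k$ such that for all small $\h$ and $\eta$, the points of $[E_0/2,2E_0]\times[\theta_*,2\pi-\theta_*]$ within distance $\eta$ of $\Sigma$ form a set of area $O(\h^{-k}\eta^\kappa)$.
\end{prop}

The proof is in Appendix~\ref{app}. Next, the last inequality in \eqref{b1} cannot be relaxed, in any dimension, even for smooth potentials with a non-trapping exterior.

\begin{thm}\label{thm3}
Let $V\in C_0^\infty(\R^d)$ be a function of $r=|x|$ such that, for some $r_0>0$,
\begin{gather*}
V(0)=V(r_0)=E_0,\qquad V''(0)>0,\qquad V>E_0\ \text{ for }0<r<r_0,\\
V'(r_0)<0,\qquad V'\le0\ \text{ for }r\ge r_0.
\end{gather*}
Let $\alpha,\beta\in(0,2D)$ and $\alpha+\beta>2D$. Then $V^\inn$ and $V^\ext$ can be chosen so that Assumptions~A, B, C and the first two conditions in \eqref{b1} hold, and the following is true for all small $\h$.

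The lowest resonant energy $E_1=E_0+O(\h)$ is simple and is separated from the others by at least $c\h$. Put $E_\pm=E_1\pm a$. There exists $\theta$ such that $(E_\pm,\theta)$ and $(E_1,\theta)$ are further than $2b$ from $\Sigma$, and yet
\[
\sflow(e^{i\theta};\{S(E)\}_{E\in[E_-,E_+]})\le\sflow(e^{i\theta};\{S^\ext(E)\}_{E\in[E_-,E_+]}).
\]
\end{thm}

Thus \eqref{b3} fails, and therefore so does \eqref{b2}. If $\beta<\alpha$, the right-hand side above is zero, so Corollary~\ref{cor} fails as well. We do not treat the boundary case $\alpha+\beta=2D$. Nor do we claim optimality for the value $\kappa=1-1/\rho$ or for the condition $\beta<D$.

The last result describes $S(E)$ inside the resonances. It needs no analyticity, no separation of the resonant energies and no lower bound on the widths.

\begin{thm}\label{thm4}
Let Assumptions~A and C hold, and let $0<\beta<2\min(D^\inn,D^\ext)$. There exists $\delta>0$ such that the following is true for all small $\h$. Let $E_1\le\dots\le E_m$ be the eigenvalues of $H^\inn$ below $E_0+2\delta$. There exist $\lambda_j\in\R$ and $\gamma_j\in L^2(\mathbb S^{d-1})$, independent of $E$, with $|\lambda_j-E_j|\le b$ and $\norm{\gamma_j}^2\le b$, such that for all $|E-E_0|\le\delta$,
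\begin{equation}\label{b5}
\Bigl\|S(E)-S^\ext(E)\,\frac{I+i\pi\cK(E)}{I-i\pi\cK(E)}\Bigr\|\le b,
\qquad
\cK(E)=\sum_{j=1}^m\frac{(\cdot,\gamma_j)\gamma_j}{\lambda_j-E}.
\end{equation}
At $E=\lambda_j$ the fraction is defined by continuity.
\end{thm}

Consequently the spectrum of $S(E)$ is within Hausdorff distance $b$ of the spectrum of the unitary model in \eqref{b5}, and the latter is explicit. Write $S^\ext(E)=e^{i\Theta(E)}$. For $E\ne\lambda_j$, a point $e^{i\theta}\notin\sigma(S^\ext(E))$ is an eigenvalue of the model if and only if
\begin{equation}\label{b6}
\det\Bigl[(\lambda_j-E)\delta_{jk}-\pi\Bigl(\cot\frac{\theta-\Theta(E)}2\,\gamma_k,\gamma_j\Bigr)\Bigr]_{j,k=1}^m=0 .
\end{equation}
The form of \eqref{b5} is that of the $K$-matrix parametrisation used in physics, which goes back to \cite{WE}. For one level, \eqref{b6} is the known cotangent equation for eigenphases \cite{Ma}. What we add is the uniform error bound for the Schr\"odinger operator.

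\subsection{Method of proof}
The argument of \cite{NP} shows that $S(E)-S^\ext(E)$ is small in norm away from the resonant energies, and for this it needs a non-trapping resolvent bound. We use order relations instead. The Birman--Schwinger operator that counts eigenphases splits into an interior term and an exterior term, and the latter carries the tunnelling factor on both sides. The min-max principle then compares $H$ with $H^\ext\pm bw$, however large the exterior resolvent may be (Section~\ref{sec5}).

A lower bound for the time delay converts the perturbation $\pm bw$ into a shift of the energy (Section~\ref{sec4}). The same bound gives the direction of the crossings. Theorem~\ref{thm4} follows from a Feshbach reduction and a partial fraction expansion which is uniform with respect to the clustering of the poles (Section~\ref{sec6}). Theorem~\ref{thm3} is proved in Section~\ref{sec7}.

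Below, $C$ and $c$ are positive constants independent of $\h$, $E$, $\theta$ and $n$.

\section{The eigenvalue counting function}\label{sec3}

\subsection{The stationary representation}
We write $L^2_s=\jap x^{-s}L^2$ and $H^k_s=\jap x^{-s}H^k$, and we take adjoints with respect to the $L^2$ pairing. We use the following facts of short-range scattering theory; see \cite{Ag1,AH} and \cite[Chapter~6]{Ya}.

For $E>0$ the limits $R_0^\pm=(H_0-E\mp i0)^{-1}$ are bounded from $L^2_s$ to $H^2_{-s}$ and compact from $L^2_s$ to $L^2_{-s}$. They satisfy $R_0^+-R_0^-=2\pi i\cF^*\cF$, where
\[
(\cF g)(\omega)=2^{-1/2}\h^{-d/2}E^{(d-2)/4}\hat g(\sqrt E\omega/\h),\qquad\omega\in\mathbb S^{d-1}.
\]
For $Q\in\cV$ the operators $I+R_0^\pm Q$ are invertible in $L^2_{-s}$. Put
\[
R^\pm=R^\pm(E;Q)=(I+R_0^\pm Q)^{-1}R_0^\pm,\qquad \Psi=\Psi(E;Q)=(I+R_0^+Q)^{-1}\cF^* .
\]
Then $R^\pm=(H_0+Q-E\mp i0)^{-1}$ and $S(E;Q)=I-2\pi i\cF Q\Psi$. The function $u=\Psi f$ solves $(H_0+Q-E)u=0$. At infinity it is, in the mean, a sum of an incoming and an outgoing spherical wave with amplitudes given by $f$ and $Sf$. In particular,
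\begin{equation}\label{c1}
\lim_{L\to\infty}\frac1L\int_{|x|<L}|\Psi f|^2dx=\frac{\norm f^2}{2\pi\h\sqrt E}.
\end{equation}
The definitions give $(I+R_0^-Q)\Psi=\cF^*S$. Together with the resolvent identity, this yields
\begin{gather}
R^+-R^-=2\pi i\Psi\Psi^*,\qquad \cF(I-QR^+)=S\Psi^*,\label{c2}\\
S(E;Q)^*S(E;Q_1)=I-2\pi i\,\Psi(E;Q)^*(Q_1-Q)\Psi(E;Q_1).\label{c3}
\end{gather}
Finally,
\begin{equation}\label{c4}
R^\pm(H_0+Q-E)v=v,\qquad \Psi^*(H_0+Q-E)v=0\qquad(v\in H^2_s).
\end{equation}

\subsection{The motion of the eigenphases}

\begin{lem}\label{lem.speed}
Let $(E_t,Q_t)$ be a continuous path such that $S_t=S(E_t;Q_t)$ is $C^1$ in norm. Put $\cL_t=-iS_t^*\dot S_t$ and $\theta_n(t)=\theta_n(E_t;Q_t)$.
\begin{enumerate}[\rm(i)]
\item If $\theta_n(t)=\theta\in(0,2\pi)$, then each one-sided derivative of $\theta_n$ at $t$ equals $(\cL_tf,f)$ for some unit vector $f\in\Ker(S_t-e^{i\theta}I)$.
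\item If $\cL_t\ge-C$ for all $t$, where $C\ge0$, then $\theta_n(t)+Ct$ is non-decreasing.
\item If $E_t$ is constant and $Q_t$ is $C^1$ in $\cV$, then $\cL_t=-2\pi\Psi^*\dot Q_t\Psi$. In particular, $\theta_n(E;Q)$ is non-increasing in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is first order perturbation theory for an isolated eigenvalue of finite multiplicity \cite[Theorem~II.5.4]{Ka1}. It gives (ii) on every interval on which $0<\theta_n<2\pi$, and hence everywhere by continuity. Part (iii) follows from \eqref{c3} and (ii).
\end{proof}

\subsection{Standing waves}
Suppose that $e^{i\theta}\notin\sigma(S(E;Q))$ and write $S(E;Q)=e^{i\Theta}$. Define
\begin{equation}\label{c5}
\begin{split}
G_\theta=G_\theta(E;Q)&=R^++2\pi i\Psi(e^{i\theta}-S)^{-1}S\Psi^*\\
&=\Re R^++\pi\Psi\cot\tfrac{\theta-\Theta}2\,\Psi^* .
\end{split}
\end{equation}
The two expressions agree by \eqref{c2}. The next lemma is a form of the Birman--Schwinger principle of \cite{Pu}, which has its roots in \cite{Ka2,SY}. We give the proof in the form we need.

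\begin{lem}\label{lem.BS}
Let $U\in\cV$, $U\ge0$. Then $X=\sqrt UG_\theta\sqrt U$ is compact and self-adjoint, and for real $t$
\begin{equation}\label{c6}
\dim\Ker(S(E;Q-tU)-e^{i\theta}I)=\dim\Ker(I-tX).
\end{equation}
For $t>0$,
\begin{equation}\label{c7}
\begin{split}
\mu(\theta,E;Q-tU)&=\mu(\theta,E;Q)+N([1/t,\infty);X),\\
\mu(\theta,E;Q+tU)&=\mu(\theta,E;Q)-N((-\infty,-1/t);X).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
1) Let $G^0=R_0^++2\pi i(e^{i\theta}-1)^{-1}\cF^*\cF$. We claim that for every $Q\in\cV$, the operator $\Psi$ maps $\Ker(S-e^{i\theta}I)$ bijectively onto $\Ker(I+G^0Q)$. Indeed, the equation $u+G^0Qu=0$ is equivalent to the system
\[
u+R_0^+Qu=\cF^*f,\qquad (e^{i\theta}-1)f=-2\pi i\cF Qu ,
\]
and this system says that $u=\Psi f$ and $Sf=e^{i\theta}f$.

2) Under our hypothesis $I+G^0Q$ is therefore invertible. Let
\[
f=2\pi i(e^{i\theta}-S)^{-1}S\Psi^*g,\qquad u=G_\theta g=R^+g+\Psi f .
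\]
Then $u=R_0^+(g-Qu)+\cF^*f$, and \eqref{c2} gives $2\pi i\cF(g-Qu)=(e^{i\theta}-1)f$. Hence $u=G^0(g-Qu)$, that is, $G_\theta=(I+G^0Q)^{-1}G^0$. It follows that $X$ is compact and that
\[
\Ker(I+G^0(Q-tU))=\Ker(I-tG_\theta U).
\]
This proves \eqref{c6}. Self-adjointness is clear from \eqref{c5}.

3) A non-zero element $u=tG_\theta Uu$ of this kernel has $(Uu,u)>0$. By Lemma~\ref{lem.speed}, all crossings of $e^{i\theta}$ along the path $Q-tU$ are transversal and anti-clockwise as $t$ grows. Counting them by \eqref{c6} gives \eqref{c7}.
\end{proof}

\section{Perturbation theory for the eigenphases}\label{sec4}

\subsection{A lower bound for the time delay}
Put $(\mathcal D_\lambda v)(x)=v(\lambda x)$ and $Q_\lambda(x)=\lambda^{-2}Q(x/\lambda)$. A change of variables gives
\begin{equation}\label{d1}
\begin{gathered}
R^\pm(\lambda^2E;Q)=\lambda^{-2}\mathcal D_\lambda R^\pm(E;Q_\lambda)\mathcal D_\lambda^{-1},\\
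\Psi(\lambda^2E;Q)=\lambda^{(d-2)/2}\mathcal D_\lambda\Psi(E;Q_\lambda),\qquad S(\lambda^2E;Q)=S(E;Q_\lambda).
\end{gathered}
\end{equation}
Let $\cV_1$ be the set of real $Q\in C^1(\R^d)$ such that $|Q|+|x\cdot\nabla Q|\le Cw$ for some $C$. For such $Q$ the map $\lambda\mapsto Q_\lambda\in\cV$ is $C^1$, because $2s<\rho$. Hence $S(E;Q+tQ')$ is $C^1$ in $(E,t)$ for $Q,Q'\in\cV_1$. Lemma~\ref{lem.speed}(iii) now gives Lavine's formula (see \cite{Je}) for the time delay:
\begin{equation}\label{d2}
T(E;Q):=-iS^*\partial_ES=\frac\pi E\,\Psi^*(2Q+x\cdot\nabla Q)\Psi .
\end{equation}
By \eqref{c2} and \eqref{d2}, Assumption~C implies that near $E_0$
\begin{equation}\label{d3}
\norm{\partial_ES^\ext(E)}\le C\h^{-p}.
\end{equation}

With trapping, only a one-sided bound survives. The following lemma is a version of Wigner's causality inequality \cite{Wi}, proved with a radial multiplier of the type used by Lavine \cite{La}. Fix a compact interval $\mathcal I\subset(0,\infty)$ and put $w_\ell(x)=w(x/\ell)$.

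\begin{lem}\label{lem.delay}
There are $c_0,C_0>0$, depending only on $d$, $\rho$ and $\mathcal I$, with the following property. Let $\ell\ge1$ and $Q\in\cV_1$, and suppose that
\begin{equation}\label{d4}
|Q|+|x\cdot\nabla Q|\le c_0w_\ell\qquad\text{for }|x|\ge\ell .
\end{equation}
Then for $E\in\mathcal I$ and $\h\le c_0$,
\[
T(E;Q)\ge c_0\Psi^*w_\ell\Psi-C_0\ell\h^{-1}.
\]
\end{lem}

\begin{proof}
1) Let $u=\Psi f$ and $r=|x|$. Let $\phi(r)$ be smooth, compactly supported and equal to $r$ near $0$. Put $\psi=(d-1)\phi/r-\phi'$. Multiply the equation $(H_0+Q-E)u=0$ by $2\phi\,\partial_r\bar u+\psi\bar u$, take the real part and integrate by parts. This gives
\begin{multline}\label{d5}
\int\bigl(2\phi'(Q-E)+\phi\,\partial_rQ+\tfrac{\h^2}2\Delta\psi\bigr)|u|^2dx\\
=2\h^2\int(\phi/r-\phi')\bigl(|\nabla u|^2-|\partial_ru|^2\bigr)dx .
\end{multline}

2) Fix a smooth non-increasing function $\omega$ with $\omega(r)=1$ for $r\le1$ and $\omega(r)=r^{-\rho}$ for $r\ge2$. From now on let $\phi(r)=\int_0^r\omega(r'/\ell)dr'$. Then
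\[
\phi'\le\phi/r\le1,\qquad \phi\le C\ell,\qquad cw_\ell\le\phi'\le Cw_\ell,\qquad|\Delta\psi|\le Cw_\ell ;
\]
the last bound uses $\rho\le2$.

Apply \eqref{d5} to $\phi(r)\zeta(r/L)$, where $\zeta$ is a smooth non-increasing cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The right-hand side is non-negative. For large $L$, the terms containing derivatives of $\zeta$ are bounded by $C\ell L^{-1}\int_{r<2L}|u|^2dx$. Letting $L\to\infty$ and using \eqref{c1}, we get
\[
\int\bigl(2\phi'(Q-E)+\phi\,\partial_rQ+\tfrac{\h^2}2\Delta\psi\bigr)|u|^2dx\ge-C\ell\h^{-1}\norm f^2 .
\]

3) Combining this with \eqref{d2}, we find that $\frac E\pi(Tf,f)+C\ell\h^{-1}\norm f^2$ is at least
\[
\int\bigl(2E\phi'+2(1-\phi')Q+(r-\phi)\partial_rQ-\tfrac{\h^2}2\Delta\psi\bigr)|u|^2dx .
\]
The two terms containing $Q$ vanish for $r\le\ell$. By \eqref{d4}, their sum is at most $2c_0w_\ell$ in modulus for $r\ge\ell$. If $c_0$ is small, the expression in brackets is therefore at least $E\phi'\ge cw_\ell$.
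\end{proof}

\subsection{Exchanging potential for energy}

\begin{prop}\label{prp.shift}
Let $Q$ be real and continuous with $|Q|\le Cw$. Put $\kappa=1$ if $Q\in\cV_1$, and $\kappa=1-1/\rho$ otherwise. There are $c_1,C>0$ such that for all small $t>0$ and $\h$, all $E\in\mathcal I$ and all $n$,
\begin{align*}
\theta_n(E;Q-c_1tw)&\le\theta_n(E+t;Q)+C\h^{-1}t^\kappa,\\
\theta_n(E;Q+c_1tw)&\ge\theta_n(E-t;Q)-C\h^{-1}t^\kappa .
\end{align*}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem.delay} on a slightly larger interval and take $c_1=c_0/(6\pi)$.

1) Let $Q\in\cV_1$. Fix $\ell$ so large that \eqref{d4} holds for all the potentials $Q+t'w$ with $|t'|\le1$. Consider the paths
\[
(E+\xi,\ Q-c_1(t-\xi)w)\quad\text{and}\quad(E-t+\xi,\ Q+c_1\xi w),\qquad0\le\xi\le t .
\]
On both, $\cL=T-2\pi c_1\Psi^*w\Psi\ge-C_0\ell\h^{-1}$, since $w\le w_\ell$. Lemma~\ref{lem.speed}(ii) gives the two inequalities.

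2) In general, take $\ell=C_1t^{-1/\rho}$, with $C_1$ so large that $|Q|\le\frac12c_1tw_\ell$ for $|x|\ge\ell/2$. Cutting off and mollifying $Q$, we obtain a smooth function $\wt Q$, supported in $|x|<\ell$, with $|Q-\wt Q|\le c_1tw_\ell$. For small $t$, condition \eqref{d4} holds along the path
\[
(E+\xi,\ \wt Q+c_1(3\xi-2t)w_\ell),\qquad 0\le\xi\le t,
\]
and so $\cL\ge-C_0\ell\h^{-1}$ there. The initial potential is at most $Q-c_1tw$ and the final one is at least $Q$. Lemma~\ref{lem.speed} gives the first inequality, with the error $C_0\ell t\h^{-1}=C\h^{-1}t^{1-1/\rho}$. The second follows in the same way from the path $(E-t+\xi,\ \wt Q+c_1(3\xi-t)w_\ell)$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}\label{sec5}

\subsection{Tunnelling estimates}
We use Agmon's estimate \cite{Ag2} in the following form. Here $\chi_{\mathcal A}$ is the characteristic function of $\mathcal A$, and $\dd_P$ is the distance defined by the metric $(P-E_0)dx^2$.

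\begin{lem}\label{lem.Ag}
Let $P$ be bounded and continuous with $\inf P>E_0$. Let $\mathcal A_1$ be compact, let $\mathcal A_2$ be closed, and let $\sigma<\dd_P(\mathcal A_1,\mathcal A_2)$. There is $\delta>0$ such that for all bounded $P'\ge P-\delta$, all $E\le E_0+\delta$ and all small $\h$,
\[
\norm{\jap x^3\chi_{\mathcal A_2}(H_0+P'-E)^{-k}\chi_{\mathcal A_1}}\le e^{-\sigma/\h},\qquad k=1,2,3 .
\]
\end{lem}

\begin{proof}
Let $\varphi=(1-\varepsilon)\dd_P(\cdot,\mathcal A_1)$. For small $\delta$ we have $P'-E-|\nabla\varphi|^2\ge c$ almost everywhere. Moreover,
\[
\Re\bigl(e^{\varphi/\h}(H_0+P'-E)e^{-\varphi/\h}v,v\bigr)=\norm{\h\nabla v}^2+\bigl((P'-E-|\nabla\varphi|^2)v,v\bigr).
\]
Applying this to bounded truncations of $\varphi$, we get $\norm{e^{\varphi/\h}(H_0+P'-E)^{-1}e^{-\varphi/\h}}\le C$. Since $\varphi$ grows linearly, $\jap x^3\le Ce^{\varepsilon\varphi/\h}$. It remains to take $\varepsilon$ small.
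\end{proof}

Let $\sigma<D$, $\sigma_1<D^\inn$ and $\sigma_2<D^\ext$ be positive. For small $\varepsilon>0$ put $P=\max(V,E_0+\varepsilon)$. Then
\[
V=P-U_1-U_2,
\]
where the $U_j\ge0$ are continuous, $\supp U_1\subset\Omega_1$ and $\supp U_2\cap\overline\Omega_2=\varnothing$. As $\varepsilon\to0$, these supports lie in arbitrarily small neighbourhoods of $\cG^\inn$ and $\cG^\ext$. We fix $\varepsilon$ so small that $V^\ext+U_2\ge P$ and
\[
\dd(\supp U_1,\supp U_2)>\sigma,\quad \dd(\supp U_1,\R^d\setminus\Omega_2)>\sigma_1,\quad\dd(\Omega_1,\supp U_2)>\sigma_2 .
\]
Note that $\dd_P\ge\dd$. We introduce the auxiliary potentials
\[
\wt V^\ext=V+U_1=P-U_2,\qquad\wt V^\inn=V+U_2=P-U_1 .
\]
Let $\wt H^\inn=H_0+\wt V^\inn$, and let $\wt N(E)$ be its counting function. From now on $|E-E_0|<\delta$, with $\delta$ small. We first compare these potentials with the given ones.

\begin{lem}\label{lem.choice}
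{\rm(i)} Below $E_0+\delta$, the $j$-th eigenvalues of $H^\inn$ and $\wt H^\inn$ differ by $O(e^{-2\sigma_1/\h})$, uniformly in $j$.

{\rm(ii)} Let $0<\beta<2\sigma_2$ and $|t|\le c_1b/2$. Then for all $n$ and all small $\h$,
\begin{equation}\label{e1}
\theta_n^\ext(E-b)-C\h^{-1}b^\kappa\le\theta_n(E;\wt V^\ext+tw)\le\theta_n^\ext(E+b)+C\h^{-1}b^\kappa .
\end{equation}
\end{lem}

\begin{proof}
(i) Let $V_\xi=(1-\xi)V^\inn+\xi\wt V^\inn$ for $0\le\xi\le1$. Then $V_\xi+U_1\ge P_1:=\min(P,V^\inn+U_1)$, where $\inf P_1>E_0$ and $P_1=P$ in $\Omega_2$. A normalised eigenfunction of $H_0+V_\xi$ with eigenvalue $\lambda\le E_0+2\delta$ satisfies
\[
\psi=(H_0+V_\xi+U_1-\lambda)^{-1}U_1\psi .
\]
By Lemma~\ref{lem.Ag} applied to $P_1$, its norm outside $\Omega_2$ is $O(e^{-\sigma_1/\h})$. Since $\partial_\xi V_\xi=0$ in $\Omega_2$, the Feynman--Hellmann formula gives $\partial_\xi\lambda=O(e^{-2\sigma_1/\h})$.

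(ii) Let $Q_\xi$ be the straight path from $\wt V^\ext+tw$ to $V^\ext-c_1bw$, and let $u=\Psi(E;Q_\xi)f$. We have $Q_\xi+U_2\ge P-c_1b$. For small $\h$, conjugation by $\jap x^{-s}$ shows that $H_0+Q_\xi+U_2-E$ is invertible in $L^2_{-s}$. Hence
\[
u=(H_0+Q_\xi+U_2-E)^{-1}U_2u,
\]
and Lemma~\ref{lem.Ag} gives $\norm{\chi_{\Omega_1}u}\le Ce^{-\sigma_2/\h}\norm{w^{1/2}u}$. The difference $V^\ext-\wt V^\ext$ vanishes outside $\Omega_1$. Therefore
\[
-(\dot Q_\xi u,u)\ge\bigl(c_1b/2-Ce^{-2\sigma_2/\h}\bigr)\norm{w^{1/2}u}^2\ge0 .
\]
By Lemma~\ref{lem.speed}, $\theta_n(E;\wt V^\ext+tw)\le\theta_n(E;V^\ext-c_1bw)$. Proposition~\ref{prp.shift} now gives the upper bound. The lower bound follows in the same way from the path joining $V^\ext+c_1bw$ to $\wt V^\ext+tw$.
\end{proof}

\subsection{Splitting the Birman--Schwinger operator}
Let $Q$ be either $\wt V^\ext$ or $V^\ext$. Put $\tau=e^{-2\sigma/\h}$ in the first case and $\tau=e^{-2\sigma_2/\h}$ in the second. Define
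\begin{gather*}
U=Q-V\ge0,\qquad R_*=(H_0+Q+U_2-E)^{-1},\\
K=\sqrt UR_*\sqrt U,\qquad Y=U_2R_*\sqrt U,\qquad K_1=\sqrt UR_*U_2R_*\sqrt U .
\end{gather*}
In both cases $H_0+Q+U_2-U=\wt H^\inn$. By Lemma~\ref{lem.Ag},
\begin{equation}\label{e2}
\norm{\jap x^3\partial_E^kY}^2+\norm{\partial_E^kK_1}\le C\tau,\qquad k=0,1,2 .
\end{equation}

\begin{lem}\label{lem.split}
Let $\mathcal R$ be one of the operators $R^\pm(E;Q)$, $G_\theta(E;Q)$, and let $\Psi=\Psi(E;Q)$. Then
\[
\sqrt U\mathcal R\sqrt U=K+K_1+Y^*\mathcal RY,\qquad\Psi^*\sqrt U=\Psi^*Y .
\]
\end{lem}

\begin{proof}
For $g\in L^2$, the function $v=R_*\sqrt Ug$ belongs to $H^2_s$ and satisfies $(H_0+Q-E)v=\sqrt Ug-Yg$. By \eqref{c4} and \eqref{c5}, we obtain the second identity and also $\mathcal R\sqrt U=R_*\sqrt U+\mathcal RY$. The same formula holds for $\mathcal R^*$, and so $\sqrt U\mathcal R=\sqrt UR_*+Y^*\mathcal R$. These two formulas give the first identity.
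\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
1) Choose the exponents so that $\alpha<2\sigma_1$, $\beta<2\sigma_2$ and $\alpha+\beta<2\sigma$. Take $Q=\wt V^\ext$, so that $U=U_1$, and let $e^{i\theta}\notin\sigma(S(E;Q))$. Put
\[
X_\theta=w^{1/2}G_\theta(E;Q)w^{1/2},\qquad\wt Y=w^{-1/2}Y,\qquad t=c_1b/2 .
\]
By Lemmas~\ref{lem.BS} and \ref{lem.split},
\begin{equation}\label{e3}
\mu(\theta,E;V)-\mu(\theta,E;Q)=N([1,\infty);K+W),\qquad W=K_1+\wt Y^*X_\theta\wt Y .
\end{equation}

2) Let $n_+=N([1/t,\infty);X_\theta)$ and $n_-=N((-\infty,-1/t);X_\theta)$. Put $\eta=C\tau/t$ with a large constant $C$, and note that $\eta=o(a)$.

The vectors $g$ for which $\wt Yg$ is orthogonal to the $n_+$ top eigenvectors of $X_\theta$ form a subspace of codimension at most $n_+$. On this subspace $(Wg,g)\le\eta\norm g^2$, by \eqref{e2}. Similarly, $(Wg,g)\ge-\eta\norm g^2$ on a subspace of codimension at most $n_-$. By the min-max principle,
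\begin{equation}\label{e4}
N([1+\eta,\infty);K)-n_-\le N([1,\infty);K+W)\le N([1-\eta,\infty);K)+n_+ .
\end{equation}

3) By the usual Birman--Schwinger principle,
\[
N([1\pm\eta,\infty);K)=N\bigl((-\infty,E];H_0+P-(1\pm\eta)^{-1}U_1\bigr).
\]
The operator on the right differs from $\wt H^\inn$ by $O(\eta)$ in norm. So these numbers lie between $\wt N(E-C\eta)$ and $\wt N(E+C\eta)$. By Lemma~\ref{lem.choice}(i), they lie between $N(E-a)$ and $N(E+a)$.

4) Combine this with \eqref{e3} and \eqref{e4}, and express $n_\pm$ by \eqref{c7} with $U=w$. We obtain
\[
\mu(\theta,E;Q+tw)+N(E-a)\le\mu(\theta,E;V)\le\mu(\theta,E;Q-tw)+N(E+a).
\]
By left continuity, this holds for all $\theta\in(0,2\pi)$. Equivalently,
\[
\theta_{n-N(E-a)}(E;Q+tw)\le\theta_n(E)\le\theta_{n-N(E+a)}(E;Q-tw).
\]
Now \eqref{e1} yields \eqref{b2}. \qed

\subsection{Proof of Theorem~\ref{thm2}}
1) Let $(E,\theta)$ be further than $b^\kappa$ from $\Sigma$, and put $n_0=\mu(\theta,E;V^\ext)$. By continuity, for $|E'-E|\le b$ we have $\theta_n^\ext(E')>\theta+b^\kappa$ if $n\le n_0$, and $\theta_n^\ext(E')<\theta-b^\kappa$ if $n>n_0$. Apply Theorem~\ref{thm1} with slightly larger exponents, which are still admissible. This gives
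\begin{equation}\label{e5}
\begin{aligned}
\theta_{n_0+j}(E)&>\theta&&\text{if }j\le N(E-a/2),\\
\theta_{n_0+j}(E)&<\theta&&\text{if }j>N(E+a/2).
\end{aligned}
\end{equation}
At $E=E_\pm$ it follows that $\mu(\theta,E_\pm;V)=\mu(\theta,E_\pm;V^\ext)+N(E_\pm)$. Subtracting these two equalities proves (i).

2) Now assume the hypotheses of (ii), and let $E\in[E_-,E_+]$. Choose exponents with $\beta<\beta'<\min(\sigma,2\sigma_2)$, and put $b'=e^{-\beta'/\h}$. We keep the notation $Q$, $X_\theta$, $\wt Y$ of the previous proof.

Apply \eqref{e1} with $b'$ in place of $b$. It shows that for $|t|\le c_1b'/2$, no eigenphase of $S(E;Q+tw)$ lies in $[\theta-b',\theta+b']$. By \eqref{c6},
\begin{equation}\label{e6}
\norm{X_{\theta'}}\le C/b'\qquad\text{for }|\theta'-\theta|\le b' .
\end{equation}

3) Suppose that $S(E)f=e^{i\theta}f$ and $\norm f=1$. Put
\[
u=\Psi(E;V)f,\qquad y=\wt Y\sqrt{U_1}u,\qquad z=\Psi(E;Q)^*w^{1/2}y,
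\]
and write $S(E;Q)=e^{i\Theta}$. By \eqref{c3} and Lemma~\ref{lem.split}, $(e^{i(\theta-\Theta)}-I)f=2\pi iz$. Hence
\[
\pi^2\bigl(\sin^{-2}\tfrac{\theta-\Theta}2\,z,z\bigr)=1 .
\]
Let $\theta'=\theta-b'/2$. Every $\vartheta\in\sigma(\Theta)$ is at distance at least $b'$ from $\theta$ modulo $2\pi$, so
\[
\cot\tfrac{\theta'-\vartheta}2-\cot\tfrac{\theta-\vartheta}2=\frac{\sin(b'/4)}{\sin\frac{\theta'-\vartheta}2\,\sin\frac{\theta-\vartheta}2}\ge cb'\sin^{-2}\tfrac{\theta-\vartheta}2 .
\]
Using \eqref{c5}, then \eqref{e6} and \eqref{e2}, we get
\[
cb'\le((X_{\theta'}-X_\theta)y,y)\le C\norm y^2/b'\le C\tau\norm{w^{1/2}u}^2/b' .
\]
Lemma~\ref{lem.delay}, applied to $V$ with a large fixed $\ell$, now gives
\[
(T(E;V)f,f)\ge c\,e^{2(\sigma-\beta')/\h}-C\h^{-1}>0 .
\]
By Lemma~\ref{lem.speed}(i), every crossing is transversal and anti-clockwise. In particular, each $\theta_n$ takes the value $\theta$ at most once on $[E_-,E_+]$.

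4) The number $n_0$ is constant on $[E_-,E_+]$. By \eqref{e5}, the eigenphase $\theta_{n_0+j}$ takes the value $\theta$ on this interval if and only if $N(E_-)<j\le N(E_+)$. It does so within distance $a/2$ of the $j$-th eigenvalue of $H^\inn$. This proves (ii). \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\beta'\in(\beta,\alpha)$ such that $(\alpha,\beta')$ is admissible. Then $\beta'<D$. Put $b'=e^{-\beta'/\h}$. By \eqref{d3}, $\norm{S^\ext(E)-S^\ext(E_\res)}=o(b)$ for $|E-E_\res|\le a+2b'$. Hence the segment $[E_\res-a,E_\res+a]\times\{\theta\}$ is further than $b'$ from $\Sigma$, and Theorem~\ref{thm2}(ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{sec6}

In this section $O_*(X)$ stands for $O(\h^{-k}X)$ with some fixed $k$. The operators $R^\pm$ and $\Psi$ refer to the potential $Q=V^\ext$.

\subsection{Preliminary statements}

\begin{lem}\label{lem.reg}
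Near $E_0$, the operators $R^\pm:L^2_3\to L^2_{-3}$ are strongly $C^2$ in $E$, and $\Psi:L^2(\mathbb S^{d-1})\to L^2_{-3}$ is strongly $C^1$. These operators and their derivatives are $O_*(1)$.
\end{lem}

\begin{proof}
By Assumption~C and \eqref{c2}, the operators $R^\pm:L^2_s\to L^2_{-s}$ and $\Psi:L^2(\mathbb S^{d-1})\to L^2_{-s}$ are $O_*(1)$. The equation, duality and interpolation give the same bound for $R^\pm:H^{-j}_s\to H^{2-j}_{-s}$, $j=0,1,2$, and for $\Psi$ as a map into $H^2_{-s}$.

Now differentiate \eqref{d1} at $\lambda=1$. The map $\lambda\mapsto Q_\lambda\in\cV$ is smooth. Each derivative of $R^\pm(E;Q_\lambda)$ or $\Psi(E;Q_\lambda)$ inserts an element of $\cV$ and one more resolvent. Each derivative of $\mathcal D_\lambda^{\pm1}$ gives a factor $x\cdot\nabla$, which costs one derivative and one power of $\jap x$. At most two such factors occur, so the above bounds absorb them.
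\end{proof}

The point of the next lemma is that its error does not depend on the gaps between the poles.

\begin{lem}\label{lem.pf}
Let $\Lambda$ be a Hermitian $m\times m$ matrix whose eigenvalues $e_1\le\dots\le e_m$ lie in a bounded interval $\mathcal J$. Let $F$ be a Hermitian $C^2$ matrix function on $\R$ with $\norm F,\norm{F'},\norm{F''}\le\eta$, and put $M(E)=\Lambda-E-F(E)$. If $m\eta$ is small enough, there are $\lambda_j\in\R$ and $v_j\in\mathbb C^m$ with $|\lambda_j-e_j|\le\eta$ and $\norm{v_j}\le2$, such that
\[
\Bigl\|M(E)^{-1}-\sum_{j=1}^m\frac{(\cdot,v_j)v_j}{\lambda_j-E}\Bigr\|\le Cm\eta,\qquad E\in\mathcal J\setminus\{\lambda_1,\dots,\lambda_m\}.
\]
The constants depend only on the length of $\mathcal J$.
\end{lem}

\begin{proof}
Since $M'\le-1+\eta$, the $j$-th eigenvalue of $M(E)$ vanishes at exactly one point $\lambda_j$, and $|\lambda_j-e_j|\le\eta$. Choose vectors $v_j\in\Ker M(\lambda_j)$ so that, in each kernel, they form a basis orthonormal with respect to $-M'(\lambda_j)$.

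Denote divided differences by square brackets. Then
\begin{equation}\label{f1}
(M[\lambda_j,\lambda_k]v_j,v_k)=-\delta_{jk}.
\end{equation}
For $\lambda_j=\lambda_k$ this is the normalisation. For $\lambda_j\ne\lambda_k$ it follows from $M(\lambda_j)v_j=0$ and $M(\lambda_k)v_k=0$.

Let $\mathsf V$ be the matrix with columns $v_j$. Since $M[\lambda_j,\lambda_k]=-I+O(\eta)$, we have $\mathsf V^*\mathsf V=I+O(m\eta)$, and so $\mathsf V$ is invertible. Newton's interpolation formula and \eqref{f1} give
\[
(M(E)v_j,v_k)=(\lambda_j-E)\delta_{jk}+(\lambda_j-E)(\lambda_k-E)(M[\lambda_j,\lambda_k,E]v_j,v_k).
\]
Thus $\mathsf V^*M(E)\mathsf V=\mathsf D+\mathsf{DBD}$, where $\mathsf D=\operatorname{diag}(\lambda_j-E)$ and $\norm{\mathsf B}\le Cm\eta$. Inverting, we find
\[
M(E)^{-1}=\mathsf V\mathsf D^{-1}\mathsf V^*-\mathsf V(I+\mathsf{BD})^{-1}\mathsf B\mathsf V^* .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}
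1) Choose $\sigma_1,\sigma_2>\beta/2$, and use Lemma~\ref{lem.split} with $Q=V^\ext$. Decrease $\delta$ so that the results of Section~\ref{sec5} hold with $3\delta$ in place of $\delta$. Put
\[
A=\Re(\sqrt UR^+\sqrt U)=K+B,\qquad B=K_1+Y^*(\Re R^+)Y,\qquad Z=\Psi^*\sqrt U=\Psi^*Y .
\]
By \eqref{e2} and Lemma~\ref{lem.reg}, the operator $B$ and its first two derivatives are $O_*(\tau)$. The operator $Z$ and its Lipschitz constant are $O_*(\tau^{1/2})$.

By \eqref{c2}, $\sqrt UR^+\sqrt U=A+i\pi Z^*Z$. Also $\Psi(E;V)=\Psi+R^+U\Psi(E;V)$. Hence, whenever $I-A$ is invertible, \eqref{c3} gives
\begin{equation}\label{f2}
S^\ext(E)^*S(E)=I+2\pi iZ(I-A-i\pi Z^*Z)^{-1}Z^*=\frac{I+i\pi\wt\cK}{I-i\pi\wt\cK},
\end{equation}
where $\wt\cK=Z(I-A)^{-1}Z^*$.

2) Let $\Pi$ be the projection onto the span of the first $m$ eigenvectors of $\wt H^\inn$. Let $\Lambda$ and $\Phi$ be the restrictions of $\wt H^\inn$ and $\sqrt U$ to this span. Dirichlet--Neumann bracketing gives $m=O(\h^{-d})$. For $E\notin\sigma(\wt H^\inn)$, the resolvent identity gives
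\[
(I-K)^{-1}=I+\sqrt U(\wt H^\inn-E)^{-1}\sqrt U=J_0+\Phi(\Lambda-E)^{-1}\Phi^*,
\]
where $J_0=I+\sqrt U(I-\Pi)(\wt H^\inn-E)^{-1}\sqrt U$. By Lemma~\ref{lem.choice}(i), $J_0$ and its derivatives are $O(1)$ for $|E-E_0|\le3\delta/2$.

The equation $(I-A)x=g$ is therefore equivalent to the system
\[
x=J_0(g+Bx)+\Phi y,\qquad(\Lambda-E)y=\Phi^*(g+Bx).
\]
Put $F=\Phi^*B(I-J_0B)^{-1}\Phi$, which is Hermitian, and $M=\Lambda-E-F$. Eliminating $x$, we see that $I-A$ is invertible whenever $M$ is, and that
\begin{equation}\label{f3}
\wt\cK=Z(I-J_0B)^{-1}J_0Z^*+\Gamma M^{-1}\Gamma^*,\qquad\Gamma=Z(I-J_0B)^{-1}\Phi .
\end{equation}
The first term in \eqref{f3} is $O_*(\tau)$.

3) Multiply $F$ and $\Gamma$ by a smooth cut-off which equals $1$ for $|E-E_0|\le\delta$ and vanishes for $|E-E_0|\ge3\delta/2$. Then Lemma~\ref{lem.pf} applies with $\eta=O_*(\tau)$. Put $\gamma_j=\Gamma(\lambda_j)v_j$. We have $\norm{\gamma_j}^2=O_*(\tau)$, and $|\lambda_j-E_j|\le b$ by Lemma~\ref{lem.choice}(i). Moreover,
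\[
\Gamma(E)v_j=\gamma_j+O_*(\tau^{1/2}|E-\lambda_j|).
\]
Substituting the expansion of $M^{-1}$ into \eqref{f3}, we obtain
\[
\norm{\wt\cK(E)-\cK(E)}=O_*(\tau)
\]
for all but finitely many $E$ with $|E-E_0|\le\delta$.

4) For self-adjoint $X$, the map $X\mapsto(I+i\pi X)(I-i\pi X)^{-1}=2(I-i\pi X)^{-1}-I$ is Lipschitz in norm with constant $2\pi$. So \eqref{f2} gives \eqref{b5} for these $E$. The fraction in \eqref{b5} is the identity plus a bounded rational matrix function of $E$. Hence it extends continuously to all $E$, and so does the estimate. \qed

To obtain \eqref{b6}, write an eigenvector of the model as $(I-i\pi\cK)g$. The eigenvalue equation becomes $g=\pi\cot\frac{\theta-\Theta}2\,\cK g$. This is equivalent to a linear system for the numbers $(g,\gamma_j)/(\lambda_j-E)$, and its determinant is the one in \eqref{b6}.

\section{Proof of Theorem~\ref{thm3}}\label{sec7}

1) Let $\Omega_j=\{r<r_j\}$. Choose $V^\inn$ and $V^\ext$ smooth and radial, with $V^\ext\le\max V$. Put
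\[
D'=\int_0^{r_0}(V^\ext-E_0)^{1/2}dr .
\]
As $r_1\to0$ and $r_2\to r_0$, the numbers $D'$, $D^\inn$, $D^\ext$ tend to $D=\int_0^{r_0}(V-E_0)^{1/2}dr$. So we can arrange that
\[
\max(\alpha,\beta)<2\min(\sigma_1,\sigma_2),\qquad\alpha+\beta'>2D'
\]
for some $\sigma_1<D^\inn$, $\sigma_2<D^\ext$ and $\beta'\in(0,\beta)$.

For $E$ near $E_0$ we have $2(E-V^\ext)-r\partial_rV^\ext\ge c$ on the set $\{V^\ext\le E\}$. Hence $E$ is non-trapping, and Assumption~C holds with $p=1$. The statements about $E_1$ follow from the harmonic approximation \cite{Si1}. Below we use the notation of Section~\ref{sec6}.

2) \emph{The choice of $\theta$.} On the spherical harmonics of degree $l$, the operator $S^\ext(E)$ is a scalar. The operator $\cF^*$ maps such a harmonic $f$ to
\[
2^{-1/2}i^l\h^{-1}r^{1-d/2}J_\nu(\sqrt Er/\h)f(x/r),\qquad\nu=l+d/2-1 .
\]
We have $|J_\nu(z)|\le(z/2)^\nu/\Gamma(\nu+1)$, and
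\[
S^\ext-I=-2\pi i\cF(V^\ext-V^\ext R^+V^\ext)\cF^* ,
\]
where the middle factor is compactly supported and $O(\h^{-1})$. It follows that the scalar is within $b$ of $1$ for $l\ge C/\h$. Thus $\sigma(S^\ext(E))$ is covered by $O(\h^{-1})$ arcs of length $O(b)$.

By \eqref{d3}, the angles $\theta$ for which one of the points $(E_\pm,\theta)$, $(E_1,\theta)$ is within $2b$ of $\Sigma$ form a set of measure $O(\h^{-2}b)=o(e^{-\beta'/\h})$. Let $e^{i\vartheta}$ be the eigenvalue of $S^\ext(E_-)$ with $l=0$. We choose $\theta$ outside this set and such that
\begin{equation}\label{g1}
0<\theta-\vartheta<e^{-\beta'/\h}\pmod{2\pi}.
\end{equation}

The pair $(\alpha_1,\beta)$ is admissible for small $\alpha_1>0$, and $N(E_++e^{-\alpha_1/\h})=1$. So \eqref{e5} gives $\mu(\theta,E_+;V)\le\mu(\theta,E_+;V^\ext)+1$. It remains to prove that
\begin{equation}\label{g2}
\mu(\theta,E_-;V)\ge\mu(\theta,E_-;V^\ext)+1 .
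\end{equation}

3) \emph{A test vector.} From now on $E=E_-$. Let $\psi>0$ be the normalised ground state of $\wt H^\inn$. It is radial, and its eigenvalue $\wt E_1$ satisfies $|\wt E_1-E|\le2a$ by Lemma~\ref{lem.choice}(i). Put $v=\sqrt U\psi$. Then $K(\wt E_1)v=v$, and $\partial_EK=O(1)$.

Let $u=\Psi f_0$, where $f_0$ is a constant function of norm one. The solution $u$ is radial, and we choose the phase of $f_0$ so that $u$ is real and $u(0)>0$. By \eqref{c5} and the bound $B=O_*(\tau)=o(a)$,
\[
(\sqrt UG_\theta\sqrt Uv,v)\ge\norm v^2-Ca+\pi\cot\tfrac{\theta-\vartheta}2\,|(U\psi,u)|^2 .
\]
We shall prove that for every $\varepsilon'>0$ and all small $\h$,
\begin{equation}\label{g3}
(U\psi,u)\ge e^{-(D'+\varepsilon')/\h}.
\end{equation}
In view of \eqref{g1} and $\alpha+\beta'>2D'$, the right-hand side of the previous inequality then exceeds $\norm v^2$. So $\sqrt UG_\theta\sqrt U$ has an eigenvalue greater than $1$, and \eqref{c7} gives \eqref{g2}.

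4) \emph{Proof of \eqref{g3}.} The function $u$ solves
\[
\h^2(u''+(d-1)u'/r)=(V^\ext-E)u,\qquad u'(0)=0 .
\]
Since $V^\ext>E$ in $\Omega_1$, we have $u\ge u(0)$ there. Next,
\[
(U\psi,\psi)=((H_0+V^\ext+U_2-\wt E_1)\psi,\psi)\ge c .
\]
The heat kernel bound at time $1$ gives $\norm\psi_\infty\le C\h^{-d/2}$. Hence $(U\psi,u)\ge c\h^{d/2}u(0)$.

To estimate $u(0)$, fix $\epsilon>0$ and put
\[
q=(|V^\ext-E_0|+\epsilon^2)^{1/2},\qquad \mathcal E=\h^2u'^2+q^2u^2 .
\]
For small $\h$ we have $|V^\ext-E+q^2|\le2(V^\ext-E_0)_++2\epsilon^2$. Also $|2uu'|\le\mathcal E/(\h q)$. Therefore
\[
\mathcal E'\le2uu'(V^\ext-E+q^2)+2qq'u^2\le\Bigl(\frac2\h\bigl((V^\ext-E_0)_+^{1/2}+\epsilon\bigr)+C_\epsilon\Bigr)\mathcal E .
\]
Fix $r_3$ beyond the support of $V$. By Gronwall's inequality,
\[
\mathcal E(r_3)\le C_\epsilon e^{2(D'+\epsilon r_3)/\h}u(0)^2 .
\]
For $r\ge r_3$, the function $r^{d/2-1}u$ is a real combination of the Bessel functions of order $d/2-1$ at the argument $\sqrt Er/\h$. Their asymptotics and the normalisation \eqref{c1} give $\mathcal E(r_3)\ge c\h^{-1}$. Taking $\epsilon$ small, we obtain \eqref{g3}. \qed

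\appendix

\section{Proof of Proposition~\ref{prp.area}}\label{app}

1) Let $E$ range over a compact subset of $(0,\infty)$ and $\theta$ over a compact subset of $(0,2\pi)$. We have $-Cw\le V^\ext\le Cw$. By monotonicity and Lemma~\ref{lem.BS} with $Q=0$, the number $|\mu(\theta,E;V^\ext)|$ is at most the number of eigenvalues of $Cw^{1/2}G^0w^{1/2}$ of modulus at least $1$. Write
\[
w^{1/2}G^0w^{1/2}=\bigl[w^{1/2}\jap x^s(H_0+I)^{-1}\bigr]\bigl[(H_0+I)\jap x^{-s}G^0w^{1/2}\bigr].
\]
The operator $G^0$ is a linear combination of $R_0^\pm$ with bounded coefficients. So the second factor is $O(\h^{-1})$, by the free resolvent estimate. For large $q$, the first factor belongs to the Schatten class $S_q$, with norm $O(\h^{-d/q})$ \cite[Theorem~4.1]{Si2}. Hence $|\mu|=O(\h^{-d-q})$. Thus, for small $\eta$, only $O(\h^{-d-q})$ of the graphs of the functions $\theta_n^\ext$ come within distance $\eta$ of our rectangle.

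2) By Proposition~\ref{prp.shift} and monotonicity in the potential,
\[
\theta^\ext_n(E)\le\theta^\ext_n(E+t)+C\h^{-1}t^\kappa
\]
for small $t\ge0$. So the $\eta$-neighbourhood of the graph of $\theta_n^\ext$ is contained in the set
\[
\theta_n^\ext(E-\eta)-C\h^{-1}\eta^\kappa\le\theta\le\theta_n^\ext(E+\eta)+C\h^{-1}\eta^\kappa .
\]
Since $0\le\theta_n^\ext\le2\pi$, the integral of $\theta_n^\ext(E+\eta)-\theta_n^\ext(E-\eta)$ over any interval is at most $4\pi\eta$. The area of this set is therefore $O(\h^{-1}\eta^\kappa)$. Summing over $n$ completes the proof. \qed

\end{document}
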